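\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\newtheorem*{coro}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

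\begin{document}

\title[Rank versus handles for closed $4$--manifolds]{Rank versus handles of odd index for closed $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A handle decomposition of a closed $4$--manifold has at least as many $1$--handles, and at least as many $3$--handles, as the fundamental group needs generators. We show that there is no inequality in the other direction: among closed oriented smooth $4$--manifolds with two-generator fundamental group, the minimal number of handles of odd index is unbounded. Hence the genera of the sectors needed to trisect a $4$--manifold are not bounded by any function of the rank. The obstruction depends only on the homotopy type and is read on the chain complex twisted by a ring without invariant basis number. Further, we obtain stably diffeomorphic $4$--manifolds with two-generator fundamental group which need arbitrarily many stabilizations to become homotopy equivalent.
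\end{abstract}

\maketitle

\section{Introduction and main results}

The rank of a group is the minimal number of its generators. For the fundamental group of a closed manifold it bounds the number of $1$--handles from below, and it is a classical problem to decide how good this bound is. In dimension three this is the comparison of the rank with the Heegaard genus. Boileau and Zieschang \cite{BZ} found that the two can differ, and the difference is unbounded by work of Schultens and Weidmann \cite{SW} and of Li \cite{Li}. In those examples the rank grows with the difference. For hyperbolic manifolds with a given lower bound on the injectivity radius, Biringer and Souto \cite{BS} proved that the genus is bounded by a function of the rank.

A handle decomposition of a closed $4$--manifold $X$ can be turned upside down, so it has at least $2\rk\pi_1(X)$ handles of index $1$ or $3$. Problem 4.18 of Kirby's list \cite{Ki} asks whether this bound is attained when $X$ is simply connected. For general fundamental groups the problem is at the heart of the theory of trisections of Gay and Kirby \cite{GK}. A $(g;k_1,k_2,k_3)$--trisection cuts $X$ into three $1$--handlebodies of genera $k_i\geq\rk\pi_1(X)$ around a surface of genus $g=\chi(X)-2+k_1+k_2+k_3$. Chu and Tillmann \cite{CT} deduced that
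\begin{equation}\label{eq:CT}
 g\geq\chi(X)-2+3\rk\pi_1(X),
\end{equation}
and singled out lower bounds on the $k_i$ as the main challenge in estimating the trisection genus. The group alone cannot give more, since Aranda \cite{Ar} attained equality in \eqref{eq:CT} for every finitely presented group. Neither can the Morse inequalities twisted by a finite-dimensional representation. This leaves the basic question: are the minimal number of $1$-- and $3$--handles, and the minimal value of $k_1+k_2+k_3$, bounded by some function of the rank? Here we show that they are not, already in rank two.

\begin{definition}
 Let $Z$ be a space with the homotopy type of a finite CW--complex. We denote by $\odd(Z)$ the least number of odd-dimensional cells of a finite CW--complex homotopy equivalent to $Z$.
\end{definition}

\begin{theo}[Theorem~\ref{thm:Manifolds}]
 For every $\ell$, there is a closed oriented smooth $4$--manifold $X$ such that $\rk\pi_1(X)=2$ and $\odd(X)\geq\ell$. In particular, every handle decomposition of $X$, or of any closed manifold homotopy equivalent to $X$, has at least $\ell$ handles of index $1$ or $3$.
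\end{theo}

\begin{coro}[Corollary~\ref{cor:Trisections}]
 For every $\ell$, there is a closed oriented smooth $4$--manifold $X$ with $\rk\pi_1(X)=2$, all of whose $(g;k_1,k_2,k_3)$--trisections satisfy $k_i+k_j\geq\ell$ for $i\neq j$, and hence $g\geq\chi(X)-2+3\ell/2$.
\end{coro}

The closest earlier work concerns the failure of cancellation for $2$--complexes, which goes back to Dunwoody \cite{Du}. Building on constructions of Lustig \cite{Lu} and Evans \cite{Ev}, Nicholson \cite{Ni} recently produced pairs of $2$--complexes, and of closed $4$--manifolds, which become homotopy equivalent only after arbitrarily many stabilizations. We share with these papers the technique of writing relators whose Fox derivatives take prescribed values in a chosen ring. The number of generators of Nicholson's presentations grows with the number of stabilizations. Our examples show that two generators are enough.

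\begin{theo}[Theorem~\ref{thm:Depth}]
 For every $\ell$, there are finite $2$--complexes $K$ and $K'$ with the same Euler characteristic and the same fundamental group, of rank $2$, such that $K\vee\ell S^2\not\simeq K'\vee\ell S^2$. There are stably diffeomorphic closed oriented smooth $4$--manifolds $X$ and $X'$ with this fundamental group and with $\chi(X)=\chi(X')$, such that $X\#\ell(S^2\times S^2)\not\simeq X'\#\ell(S^2\times S^2)$.
\end{theo}

Our manifolds are doubles of thickenings of presentation complexes. To a fixed two-generator presentation we add $n$ generators $y_i$ and $N>n$ relators. The $N\times n$ Fox matrix of these relators becomes invertible over a ring $R$ for which $R^n\cong R^N$, while free modules of small rank still have a well-defined rank. Over $R$ the chain complex then collapses to a complex of bounded size with the wrong Euler characteristic, and this forces many odd cells. The difficulty is to make the $y_i$ trivial in the group, as we cannot afford more than a bounded number of relators outside the invertible matrix. We use relators of the form
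\[ v\,g\,v^{-1}=c\,g, \]
where $g$ has finite order and $1-g$ is invertible in $R$. Such a relator does two independent things. Whatever $v$ is, it forces $cg$ to have finite order, and a suitable list of such consequences makes the conjugates of the $y_i$ generate a nilpotent group. Whatever $c$ is, the word $v$ can be chosen so that the Fox derivatives are arbitrary, and linear algebra then kills the nilpotent group.

The fundamental group and the Euler characteristic of our examples vary with $\ell$, and we bound the $1$--handles and the $3$--handles together, not separately. In particular, nothing is claimed about the simply connected case.

\subsection*{Plan of the paper}
Section~\ref{sec:Prelim} collects the facts we need on chain complexes, doubles and Leavitt algebras. The coefficient ring is built in Section~\ref{sec:Ring}. Section~\ref{sec:Group} introduces a fixed finitely presented group and studies its representations. Section~\ref{sec:Presentations} contains the main construction, that of the relators. The theorems are proved in Section~\ref{sec:Topology}.

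\subsection*{Convention}
Rings have a unit and modules are left modules. Maps between free modules are given by matrices acting on rows. A group ring carries the involution defined by $\bar g=g^{-1}$, and $D^*$ is the conjugate transpose of a matrix $D$. In a group we write $g\cdot c=gcg^{-1}$. Manifolds and complexes are connected.

\section{Algebraic preliminaries}\label{sec:Prelim}

\subsection{Complexes of free modules}

\begin{definition}
 Let $\lambda>0$. A ring $R$ satisfies the \emph{rank condition below $\lambda$} if $R^{p'}$ is never isomorphic to a direct summand of $R^p$ when $p<p'$ and $p<\lambda$. Equivalently, for such $p$ and $p'$, the identity matrix $I_{p'}$ is not the product of a $p'\times p$ matrix and a $p\times p'$ matrix.
\end{definition}

If $R$ satisfies the rank condition below $\lambda$, then the matrix ring $M_d(R)$ satisfies it below $\lambda/d$.

\begin{lemma}\label{lem:Euler}
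 Let $R$ satisfy the rank condition below $\lambda$. Let $C$ and $C'$ be homotopy equivalent complexes of free $R$--modules with given finite bases. Let $e,o$ and $e',o'$ be their numbers of basis elements of even and odd degree. If $e-o>e'-o'$, then $o+e'\geq\lambda$.
\end{lemma}

\begin{proof}
 The cone of a homotopy equivalence is contractible, so its even and odd parts are isomorphic. Thus $R^{o+e'}\cong R^{e+o'}$, where $o+e'<e+o'$.
\end{proof}

\begin{lemma}\label{lem:Cancel}
 Let $C$ be a chain complex with $C_{k+1}=E_{k+1}\oplus C'_{k+1}$ and $C_k=E_k\oplus C'_k$, and assume that the component $E_{k+1}\to E_k$ of the differential is an isomorphism. Then $C$ is homotopy equivalent to a complex with modules $C'_{k+1}$ and $C'_k$ in degrees $k+1$ and $k$ and with the same modules as $C$ elsewhere, in which the differential $C_{k+2}\to C'_{k+1}$ is the corresponding component of that of $C$.
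\end{lemma}

\begin{proof}
 The module $E_{k+1}$ and its image form a contractible subcomplex. In each degree it is a direct summand, with complements $C'_{k+1}$ and $C'_k$. Take the quotient.
\end{proof}

\subsection{Fox derivatives and doubles}\label{sec:Doubles}

Let $\Gamma$ be a group, let $F_n$ be the free group on $y_1,\dots,y_n$, and let $\Yy$ be the normal closure of $F_n$ in $\Gamma*F_n$. For $w\in\Gamma*F_n$, we denote by $\partial w\in(\Z\Gamma)^n$ the row of Fox derivatives of $w$ with respect to the $y_i$, evaluated at $y_1=\dots=y_n=1$. It vanishes for $w\in\Gamma$. On $\Yy$, the map $\partial$ is the homomorphism which sends $\gamma\cdot y_i$ to $\gamma$ times the $i$--th basis vector, for $\gamma\in\Gamma$. For $v\in\Yy$, $g\in\Gamma$ and $c\in\Yy\cup\Gamma$, we have
\begin{equation}\label{eq:Fox}
 \partial\big(vgv^{-1}g^{-1}c^{-1}\big)=(1-g)\,\partial v-\partial c.
\end{equation}

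Let $K$ be the $2$--complex of a finite presentation of a group $\pi$. Let $V$ be a spin $4$--dimensional handlebody with one handle for each cell of $K$, attached according to the presentation, and let $X(K)$ be the double of $V$. It is a closed oriented smooth $4$--manifold with fundamental group $\pi$. It is built from the handles of $V$ followed by the dual handles of the second copy of $V$. In the resulting chain complex over $\Z\pi$, the differential from the $2$--handles of $V$ to the $1$--handles is the Fox matrix $J$ of the presentation. The component of the differential from the $3$--handles to the dual $2$--handles is $\pm J^*$.

If $K$ and $K'$ have the same fundamental group and the same Euler characteristic, then $X(K)$ and $X(K')$ are stably diffeomorphic, that is, they become diffeomorphic after connected sum with some number of copies of $S^2\times S^2$ \cite{KS}.

\subsection{Leavitt algebras}

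Let $\K$ be a field and let $N>n\geq2$. The \emph{Leavitt algebra} $L_\K(n,N)$, introduced in \cite{Le}, is the $\K$--algebra generated by the entries of an $N\times n$ matrix $A$ and of an $n\times N$ matrix $B$, subject to $AB=I_N$ and $BA=I_n$.

\begin{theorem}[Bergman {\cite[Theorem~6.1]{Be}}]\label{thm:Bergman}
 The ring $L=L_\K(n,N)$ is hereditary, and the monoid of isomorphism classes of finitely generated projective $L$--modules is generated by $[L]$ with the single relation $n[L]=N[L]$. In particular, these modules are free, and $L^p\cong L^{p'}$ with $p<n$ implies $p=p'$.
\end{theorem}

\section{The coefficient ring}\label{sec:Ring}

The Leavitt algebra is defined with $2nN$ generators. In this section we embed it in a ring with a bounded number of generators, keeping control of the rank condition.

\begin{lemma}\label{lem:Laurent}
 For $N>n\geq2$, there is an $\F_5$--algebra $R_0$ generated by four elements, which satisfies the rank condition below $n$ and over which there is an invertible $N\times n$ matrix.
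\end{lemma}

\begin{proof}
 Set $k=2nN$, $\K=\F_{5^k}$ and $L=L_\K(n,N)$. Let $x_1,\dots,x_k$ be the entries of $A$ and $B$. Let $\phi$ be the automorphism of $L$ which fixes the $x_s$ and is the Frobenius automorphism on $\K$. Define $R_0=L[t^{\pm1};\phi]$, the skew Laurent polynomial ring in which $tat^{-1}=\phi(a)$ for $a\in L$. Let $(\theta_s)$ and $(\theta'_s)$ be bases of $\K$ over $\F_5$ which are dual for the trace form, and set $x=\sum_s\theta_sx_s$. Then
 \[ x_s=\sum_{j=0}^{k-1}t^j\,\theta'_s\,x\,t^{-j}. \]
 Hence $R_0$ is generated by $x$, $t$, $t^{-1}$ and a generator of the field $\K$.

 For the rank condition we use an inertia argument in the style of Cohn \cite{Co}. Suppose that $I_{p'}$ factors through $R_0^p$, with $p<n$. Multiplying on the left and on the right by powers of $t$, we get $UV=t^eI_{p'}$, where $U$ and $V$ have sizes $p'\times p$ and $p\times p'$ and entries in $L[t;\phi]$. Choose such a factorization with $e\geq0$ minimal, and let $U_0$ and $V_0$ be the constant terms of $U$ and $V$.

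 Assume that $e>0$, so that $U_0V_0=0$. As $L$ is hereditary, the image of $V_0\colon L^p\to L^{p'}$ is projective, and the kernel has a complement. By Theorem~\ref{thm:Bergman}, the kernel and its complement are free, of ranks $p_1$ and $p_2$ with $p_1+p_2=p$. After a change of basis of $L^p$, the first $p_1$ rows of $V_0$ and the last $p_2$ columns of $U_0$ vanish. We can then write $U=(U_1\ \ tU_2)$ and $V=\binom{V_1t}{V_2}$ with polynomial blocks, and
 \[ t^{e-1}I_{p'}=(t^{-1}U_1t)(t^{-1}V_1t)+U_2V_2. \]
 This is a polynomial factorization of the same sizes, which contradicts the minimality of $e$. Thus $e=0$ and $U_0V_0=I_{p'}$. So $L^{p'}$ is a direct summand of $L^p$, and $p'\leq p$ by Theorem~\ref{thm:Bergman}.
\end{proof}

\begin{proposition}\label{prop:Ring}
 For $N>n\geq2$, there is an $\F_5$--algebra $R$ generated by six elements of square $1$, which satisfies the rank condition below $n/2$ and over which there are matrices $A$ and $B$ with $AB=I_N$ and $BA=I_n$.
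\end{proposition}

\begin{proof}
 Take $R=M_2(R_0)$. It is generated by $\mat0110$ and the matrices $\mat{-1}z01$, where $z$ is $0$ or one of the four generators of $R_0$.
\end{proof}

\section{A fixed group and its representations}\label{sec:Group}

Nothing in this section depends on $n$ or $N$. Let $H=\GL_2(\F_5)$, with diagonal subgroup $T$, and set
\[ h=\diag(-1,-1),\quad \zeta=\diag(2,2),\quad \delta=\diag(-1,2),\quad u=\mat1101,\quad \tau=\mat0110. \]
Let $W=\langle r_1,\dots,r_6\mid r_1^2,\dots,r_6^2\rangle$ and let $S$ be the group ring $\F_5W$.

\begin{definition}
 The group $\Gamma$ is the quotient of $H*(W\times W)$ by the following relations: $T$ commutes with $W\times W$, $H$ commutes with the elements $(w,w)$, and $\tau\cdot(w,w')=(w',w)$ for all $w,w'\in W$.
\end{definition}

The group $\Gamma$ is finitely presented, and $h$ and $\zeta$ are central in it. Define two ring homomorphisms $\rho_\pm\colon\Z\Gamma\to M_2(S)$ as follows. Both send $(w,w')$ to $\diag(w,w')$. On $H$, the map $\rho_+$ is the inclusion and $\rho_-$ is the inverse transpose. For any matrix $D$ over $\Z\Gamma$, we have
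\begin{equation}\label{eq:Star}
 \rho_\pm(D^*)=\rho_\mp(D)^*.
\end{equation}
We identify $S$ with the scalar matrices in $M_2(S)$. We shall use the finite sets
\[ \Tt=\{\diag(a,b)\in T\mid a\neq1,\ b\neq1\}\qquad\text{and}\qquad\Gg=\Tt\cup\{\delta\,(1,r_s)\mid 1\leq s\leq6\}. \]
Note that $h\in\Tt$, and that $g^4=1$ for all $g\in\Gg$.

\begin{lemma}\label{lem:Onto}
 The map $(\rho_+,\rho_-)\colon\Z\Gamma\to M_2(S)\times M_2(S)$ is surjective, and it sends $1-g$ to a unit for all $g\in\Gg$.
\end{lemma}

\begin{proof}
 Each of $\rho_+$ and $\rho_-$ is surjective, since $H$ spans $M_2(\F_5)$ and $(w,w)$ is sent to the scalar $w$. The element $3-\zeta$ is sent to $(1,0)$, whence the first claim. The second one is clear for $g\in\Tt$. For $g=\delta\,(1,r_s)$, we have $\rho_\pm(1-g)=\diag(2,1\mp2r_s)$, and $(1-2r_s)(1+2r_s)=-3$ is a unit.
\end{proof}

Set $\nu_g=1+g+g^2+g^3$. Call an $H$--module \emph{standard} if it is a direct sum of copies of the natural module $\F_5^2$ and of its dual.

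\begin{lemma}\label{lem:Norms}
 There is a power of two $q$ such that, for every $\Z H$--module $M$ annihilated by all the $\nu_g$ with $g\in\Tt$, the submodule $qM$ is standard.
\end{lemma}

\begin{proof}
 We first assume that $2$ is invertible on $M$, and prove that $M$ is standard.

 The module $M\otimes\Z[i]$ is the direct sum of its weight spaces for $T\cong(\Z/4)^2$. Identify $\F_5^\times$ with the fourth roots of unity, and let $\varepsilon_1$ and $\varepsilon_2$ be the two coordinate characters of $T$. The kernel of a weight does not meet $\Tt$, so it lies in $\ker\varepsilon_1\cup\ker\varepsilon_2$, hence in one of these two subgroups. Since it has index at most $4$, it equals that subgroup. So the only possible weights are $\varepsilon_1^{\pm1}$ and $\varepsilon_2^{\pm1}$. Conjugation by $\diag(a,b)$ sends $u$ to $u^{a/b}$, so the element
 \[ u-u^2-u^3+u^4=u(1-u)^2(1+u) \]
 multiplies weights by $\varepsilon_1^2\varepsilon_2^2$. It therefore acts as zero. Now $1+u$ divides $1+u^5=2$, so $(u-1)^2$ acts as zero, and so does $5(u-1)$, since $u^5=1$. Thus $u$ acts trivially on the submodule $5M$, and so does its normal closure $\SL_2(\F_5)$, which contains $h$. But $h$ acts as $-1$, because $\nu_h=2(1+h)$. Hence $5M=0$.

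 So $M$ is an $\F_5$--vector space, and the same argument shows that its weights over $\F_5$ are among $\varepsilon_1^{\pm1}$ and $\varepsilon_2^{\pm1}$. The eigenspaces of $\zeta$ split $M$ into a submodule with weights $\varepsilon_1,\varepsilon_2$ and a submodule with weights $\varepsilon_1^{-1},\varepsilon_2^{-1}$. The inverse transpose automorphism of $H$ preserves $\Tt$ and exchanges the two cases. So we may assume that $M=M_1\oplus M_2$, where $M_j$ has weight $\varepsilon_j$. Since $(u-1)^2=0$, the operator $E=u-1$ multiplies weights by $\varepsilon_1\varepsilon_2^{-1}$, so it kills $M_1$ and maps $M_2$ to $M_1$. Likewise $E'=\tau u\tau-1$ kills $M_2$ and maps $M_1$ to $M_2$. The element $\mat01{-1}0$ acts as $(1+E)(1-E')(1+E)$ and exchanges $M_1$ and $M_2$. This gives $EE'=1$ on $M_1$ and $E'E=1$ on $M_2$. As $T$, $u$ and $\tau u\tau$ generate $H$, we get $M\cong\F_5^2\otimes M_1$, and $M$ is standard.

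 For the general case, let $Q$ be the quotient of $\Z H$ by the two-sided ideal generated by the $\nu_g$, $g\in\Tt$. It is a finitely generated abelian group and $5Q[\frac12]=0$. So $5qQ=0$ for some power of two $q$. Then $qM$ is annihilated by $5$, and the first part applies to it.
\end{proof}

The next lemma is responsible for the rank two. It uses the wreath product trick of B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{lemma}\label{lem:TwoGenerators}
 There are integers $b$ and $m$, a group $G$ with a presentation with $2$ generators and $b$ relators, and homomorphisms $\iota\colon\Gamma\to G$ and $\rho_G\colon G\to\GL_m(M_2(S))$, such that $\rho_G(\iota(\gamma))=\rho_+(\gamma)I_m$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
 Let $E$ be the group generated by the elementary $4\times4$ matrices over the finitely generated ring $M_2(S)$. It is finitely generated and perfect. If $a\in M_2(S)$ satisfies $a^4=1$, then
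 \[ aI_4=\diag(a,a^{-1},1,1)\,\diag(1,a^2,a^{-2},1)\,\diag(1,1,a^3,a^{-3}) \]
 lies in $E$ by Whitehead's lemma. The group $H$ is generated by the conjugates of $\diag(2,1)$, so $\Gamma$ is generated by elements of order dividing $4$. Hence $\rho_+(\gamma)I_4\in E$ for all $\gamma\in\Gamma$.

 Let $e_1,\dots,e_p$ generate $E$ and set $m'=2^{p+2}$. In the wreath product $E\wr\Z/m'$, consider the shift and the function $f\colon\Z/m'\to E$ with $f(2^s)=e_s$ for $1\leq s\leq p$ and $f=1$ elsewhere. Let $f_s$ be the translate of $f$ which moves $2^s$ to $0$. The differences $2^s-2^{s'}$ with $s\neq s'$ are distinct modulo $m'$, so the supports of $f_s$ and $f_{s'}$ meet at most in $0$. Thus $[f_s,f_{s'}]$ is supported at $0$, with value $[e_s,e_{s'}]$. The conjugates of these commutators by products of the $f_s^{\pm1}$ generate $[E,E]=E$ in the coordinate $0$. Hence $f$ and the shift generate the wreath product.

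 With $m=4m'$, this wreath product is a group of block monomial matrices in $\GL_m(M_2(S))$, and it contains the matrices $\rho_+(\gamma)I_m$. Fix a finite presentation of $\Gamma$. For each of its generators $\gamma$, choose a word in two letters whose value on $f$ and the shift is $\rho_+(\gamma)I_m$. Substituting these words in the relators of $\Gamma$ gives the presentation of $G$.
\end{proof}

\section{The presentations}\label{sec:Presentations}

Fix $n\geq2$. As in Section~\ref{sec:Doubles}, $\Yy$ is the normal closure of $y_1,\dots,y_n$ in $\Gamma*F_n$. The integer $q$ is that of Lemma~\ref{lem:Norms}.

\begin{definition}
 A \emph{condition} is a pair $(c,g)\in\Yy\times\Gg$. It \emph{holds} in a quotient of $\Gamma*F_n$ if $cg$ is conjugate to $g$ in that quotient.
\end{definition}

If $(c,g)$ holds, then $(cg)^4=1$, that is,
\begin{equation}\label{eq:Norm}
 c\,(g\cdot c)(g^2\cdot c)(g^3\cdot c)=1.
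\end{equation}
If $(c,h)$ holds, then $(ch)^2=1$, that is, $h$ inverts $c$. Note that if $h$ inverts $c$, $c'$ and $cc'$, then $c$ and $c'$ commute.

In the following proof, finitely many commutation relations are spread to infinitely many by letting two commuting groups act on two coordinates. This device is familiar from the finite presentability of Steinberg groups, see \cite{KM}.

\begin{proposition}\label{prop:Nilpotent}
 There is a finite set $\Cc_n$ of conditions, containing the pairs $(y_i,h)$, with the following property. In any quotient of $\Gamma*F_n$ in which these conditions hold, the subgroup $P$ generated by the elements $\gamma\cdot y_i^q$, for $\gamma\in\Gamma$ and $1\leq i\leq n$, is a nilpotent $5$--group. Moreover, its abelianization splits as $P^{\mathrm{ab}}=M_+\oplus M_-$, where $M_\pm$ is an $M_2(S)$--module on which $\Z\Gamma$ acts through $\rho_\pm$.
\end{proposition}

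\begin{proof}
 \emph{The conditions.} Set $\sigma=\diag(-1,1)\in H$ and define finite subsets of $\Yy$ by
 \[ \Phi=\{\gamma\cdot y_i\mid\gamma\in H,\ 1\leq i\leq n\},\qquad\Phi_1=\{c^q\,(\sigma\cdot c)^{-q}\mid c\in\Phi\}. \]
 The set $\Cc_n$ consists of:
 \begin{enumerate}
  \item the pairs $(c,g)$ and $(cc',h)$, for $c,c'\in\Phi$ and $g\in\Tt$,
  \item the pairs $\big(c,\delta\,(1,r_s)\big)$ and $\big(c\,((1,r_s)\cdot c),h\big)$, for $c\in\Phi_1$ and $1\leq s\leq6$.
 \end{enumerate}
 From now on we work in a quotient in which they hold.

 \emph{A finite abelian subgroup.} By (1), the set $\Phi$ generates an abelian group. It is a $\Z H$--module, and by \eqref{eq:Norm} it is annihilated by $\nu_g$ for all $g\in\Tt$. By Lemma~\ref{lem:Norms}, the subgroup $U$ generated by the $c^q$ with $c\in\Phi$ is a standard module. Write $U=U_1\times U_2$, where $\sigma$ inverts $U_1$ and centralizes $U_2$. The element $\tau$ exchanges $U_1$ and $U_2$, the element $\delta$ inverts $U_1$, and $\Phi_1$ generates $U_1$.

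 Let $c\in\Phi_1$, $c'=(1,r_s)\cdot c$ and $g=\delta\,(1,r_s)$. The element $h$ inverts $c$ and is central in $\Gamma$, so it inverts $c'$. By (2) it inverts $cc'$, so $c$ and $c'$ commute. We have $g\cdot c=c'^{-1}$ and $g^2\cdot c=\delta^2\cdot c=c$, so \eqref{eq:Norm} reads $(cc'^{-1})^2=1$. As $c^5=c'^5=1$, this gives $c=c'$. Thus $1\times W$ centralizes $U_1$. Conjugating by $\tau$, we see that $W\times1$ centralizes $U_2$.

 \emph{Nilpotence.} For $w\in W$, write $w\cdot c$ for $(w,w)\cdot c$, and let $P_j$ be the subgroup generated by the $w\cdot U_j$. By the previous step, $(w,w')$ acts on $P_1$ as $w$ does and on $P_2$ as $w'$ does. Conjugating $[U_1,U_2]=1$ by all the $(w,w')$ gives $[P_1,P_2]=1$. The group $P_1P_2$ is generated by the $w\cdot U$, so it is normalized by $H$ as well as by $W\times W$. Hence $P=P_1P_2$, and $P_1\cap P_2$ is central in $P$.

 Let $\eta=\mat111{-1}\in H$. All the entries of $\eta$ and of its inverse transpose are non-zero, so both $\eta\cdot U_1$ and $\eta\cdot U_2$ project onto $U_1$ along $U_2$. Given $a_1,a'_1\in U_1$, choose $a_2,a'_2\in U_2$ such that $a_1a_2\in\eta\cdot U_1$ and $a'_1a'_2\in\eta\cdot U_2$. For $w,w'\in W$, the elements $w\cdot(a_1a_2)$ and $w'\cdot(a'_1a'_2)$ lie in $\eta\cdot P_1$ and $\eta\cdot P_2$, so they commute. Therefore
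 \[ [w\cdot a_1,w'\cdot a'_1]=[w\cdot a_2,w'\cdot a'_2]^{-1}\in P_1\cap P_2. \]
 So $P_1$ is abelian modulo the center of $P$, and so is $P_2=\tau\cdot P_1$. Thus $P$ is nilpotent of class at most $2$. Being generated by elements of order dividing $5$, it is a $5$--group.

 \emph{The abelianization.} The $H$--module $P^{\mathrm{ab}}$ is the sum of the images of the $w\cdot U$, so it is standard. Let $M_+$ and $M_-$ be its natural and dual parts. They are the eigenspaces of $\zeta$, hence they are $\Gamma$--submodules. On $M_\pm$, the group $H$ acts through $\rho_\pm\colon\Z H\to M_2(\F_5)$, and this action commutes with that of the elements $(w,w)$. This makes $M_\pm$ a module over $M_2(\F_5)\otimes S=M_2(S)$. The images of $P_1$ and $P_2$ in $P^{\mathrm{ab}}$ are the two eigenspaces of $\sigma$, so $(w,w')$ acts as $\diag(w,w')$.
\end{proof}

We can now write the relators. Set
\[ N=|\Cc_n|+n^2. \]
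It is essential that $\Cc_n$ has been chosen before $N$. Let $R$, $A$ and $B$ be given by Proposition~\ref{prop:Ring}. There is a surjective ring homomorphism $\psi\colon S\to R$. Lift $A$ and $B$ to matrices $\tilde A$ and $\tilde B$ over $S$, and let $d_{ik}\in\ker\psi$ be the $n^2$ entries of $\tilde B\tilde A-I_n$. Since $\rho_+$ sends $(w,1)\cdot u$ to $\mat1w01$, we can choose $u_{ik}\in\Gamma$ such that
\begin{equation}\label{eq:Unipotent}
 \rho_+(u_{ik})=\begin{pmatrix}1&d_{ik}\\0&1\end{pmatrix},\qquad\text{and hence}\qquad\rho_-(u_{ik})=\begin{pmatrix}1&0\\-\bar d_{ik}&1\end{pmatrix}.
\end{equation}
Let $(c_j,g_j)$, for $1\leq j\leq N$, be the list made of the conditions in $\Cc_n$ and the pairs $(u_{ik},h)$.

\begin{lemma}\label{lem:Relators}
 There are elements $v_1,\dots,v_N$ in the subgroup of $\Yy$ generated by the $\gamma\cdot y_i^q$, $\gamma\in\Gamma$, with the following property. If
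 \[ w_j=v_j\,g_j\,v_j^{-1}g_j^{-1}c_j^{-1} \]
 and if $D$ is the $N\times n$ matrix over $\Z\Gamma$ with rows $\partial w_j$, then
 \[ \rho_+(D)=\tilde A,\qquad\rho_-(D)=\tilde B^*,\qquad\rho_+(D^*)=\tilde B,\qquad\rho_-(D^*)=\tilde A^*. \]
\end{lemma}

\begin{proof}
 By \eqref{eq:Fox}, $\partial w_j=(1-g_j)\,\partial v_j-\partial c_j$, and $\partial v_j$ can be any element of $q(\Z\Gamma)^n$. By Lemma~\ref{lem:Onto}, $(\rho_+,\rho_-)$ is surjective and sends $q(1-g_j)$ to a unit. So the image of $\partial w_j$ can be prescribed at will, which gives the first two equalities. The last two follow from \eqref{eq:Star}.
\end{proof}

\begin{proposition}\label{prop:Collapse}
 In $\Gamma*F_n$, the elements $w_1,\dots,w_N$ have the same normal closure as the elements $y_i$ and $u_{ik}$.
\end{proposition}

\begin{proof}
 The $w_j$ become trivial when the $y_i$ and the $u_{ik}$ are killed. For the converse, work in the quotient by the $w_j$. There $c_jg_j=v_jg_jv_j^{-1}$, so the conditions of $\Cc_n$ hold and Proposition~\ref{prop:Nilpotent} applies. Since $v_j\in P$, we have $c_j=v_j\,(g_j\cdot v_j)^{-1}\in P$ for all $j$. In particular the $y_i$ and the $u_{ik}$ lie in $P$.

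 We have $(u_{ik}h)^2=1$ and $h$ is central in $\Gamma$, so $u_{ik}^2=1$. As $P$ is a $5$--group, $u_{ik}=1$. Hence $u_{ik}-1$ annihilates $P^{\mathrm{ab}}$. The annihilator of $M_\pm$ is a two-sided ideal of $M_2(S)$, so \eqref{eq:Unipotent} shows that $d_{ik}$ annihilates $M_+$ and that $\bar d_{ik}$ annihilates $M_-$. By Lemma~\ref{lem:Relators},
 \[ \rho_+(D^*D)=\tilde B\tilde A\qquad\text{and}\qquad\rho_-(D^*D)=(\tilde B\tilde A)^*. \]
 So all the entries of $D^*D-I_n$ annihilate $P^{\mathrm{ab}}$.

 Let $y$ be the column of the classes of the $y_i$ in $P^{\mathrm{ab}}$. The class of an element $c\in\Yy$ is $(\partial c)\,y$. The same holds for $c=u_{ik}$, as both sides vanish. By \eqref{eq:Fox}, the relations $w_j=1$ thus give $Dy=0$, and so $y=D^*Dy=0$. The entries of $y$ generate the module $P^{\mathrm{ab}}$, which is therefore zero. Since $P$ is nilpotent it is trivial, and $y_i=1$ for all $i$.
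\end{proof}

\section{The complexes and the closed $4$--manifolds}\label{sec:Topology}

We keep the notation of Section~\ref{sec:Presentations}. Recall that the group $G$ and the integers $b$ and $m$ of Lemma~\ref{lem:TwoGenerators} do not depend on $n$. Add to the presentation of $G$ the generators $y_1,\dots,y_n$ and words representing the images of $w_1,\dots,w_N$ in $G*F_n$. Let $K_n$ be the complex of the resulting presentation, which has $n+2$ generators and $N+b$ relators. Set $\pi=\pi_1(K_n)$ and $X_n=X(K_n)$.

\begin{lemma}\label{lem:Group}
 The group $\pi$ is the quotient of $G$ by the $n^2$ elements $\iota(u_{ik})$, and it has rank $2$. There is a ring homomorphism $\rho\colon\Z\pi\to M_{2m}(R)$ which sends the images of $D$ and $D^*$ over $\Z\pi$ to invertible matrices.
\end{lemma}

\begin{proof}
 The description of $\pi$ follows from Proposition~\ref{prop:Collapse}. Since $\psi(d_{ik})=0$, the composition of $\rho_G$ with $\psi$ kills the $\iota(u_{ik})$, and it defines $\rho$. By Lemma~\ref{lem:Relators}, it sends $D$ to $A$ and $D^*$ to $B$, with entries viewed as scalar matrices. The group $\pi$ is not cyclic, because its image contains a copy of $\GL_2(\F_5)$.
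\end{proof}

\begin{proposition}\label{prop:Bound}
 For all $j\geq0$, we have
 \[ \odd(K_n\vee jS^2)\geq\frac{n}{4m}-b-j-1\qquad\text{and}\qquad\odd\big(X_n\#j(S^2\times S^2)\big)\geq\frac{n}{4m}-2b-2j-2. \]
\end{proposition}

\begin{proof}
 We twist all chain complexes by $\rho$. The ring $M_{2m}(R)$ satisfies the rank condition below $n/(4m)$.

 The $y_i$ are trivial in $\pi$, so the block of the Fox matrix of $K_n$ given by the new relators and the new generators is the image of $D$. By Lemmas~\ref{lem:Group} and~\ref{lem:Cancel}, the twisted complex of $K_n\vee jS^2$ is homotopy equivalent to a free complex $C'$ with bases of sizes $1$, $2$ and $b+j$ in degrees $0$, $1$ and $2$. So $e'=b+j+1$ and $o'=2$. Let $Z$ be a finite CW--complex homotopy equivalent to $K_n\vee jS^2$, with $e$ even cells and $o$ odd cells. Its twisted complex is homotopy equivalent to $C'$, while
 \[ e-o=\chi(K_n)+j=(e'-o')+(N-n)>e'-o'. \]
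 By Lemma~\ref{lem:Euler}, $o+b+j+1\geq n/(4m)$.

 The manifold $X_n\#j(S^2\times S^2)$ has a handle decomposition with $1$, $n+2$, $2(N+b+j)$, $n+2$ and $1$ handles of indices $0$ to $4$. By Section~\ref{sec:Doubles}, the differential of its twisted complex has the block $A$ from $N$ of the $2$--handles to $n$ of the $1$--handles. It has the block $\pm B$ from $n$ of the $3$--handles to $N$ other $2$--handles, namely dual ones. Cancel the first block by Lemma~\ref{lem:Cancel}. This leaves the second block unchanged, and we cancel it in turn. We get a free complex with bases of sizes $1$, $2$, $2b+2j$, $2$ and $1$, so that $e'=2b+2j+2$ and $o'=4$. The Euler characteristic of the manifold is
 \[ 2\chi(K_n)+2j=(e'-o')+2(N-n), \]
 and we conclude by Lemma~\ref{lem:Euler} as before.
\end{proof}

\begin{theorem}\label{thm:Manifolds}
 For every $\ell$, there is a closed oriented smooth $4$--manifold $X$ such that $\rk\pi_1(X)=2$ and $\odd(X)\geq\ell$. In particular, every handle decomposition of $X$, or of any closed manifold homotopy equivalent to $X$, has at least $\ell$ handles of index $1$ or $3$.
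\end{theorem}

\begin{proof}
 Take $X=X_n$ with $n\geq4m(\ell+2b+2)$, and apply Lemma~\ref{lem:Group} and Proposition~\ref{prop:Bound}. A handle decomposition gives a homotopy equivalent CW--complex with one cell for each handle.
\end{proof}

\begin{corollary}\label{cor:Trisections}
 Let $X$ be as in Theorem~\ref{thm:Manifolds}. Every $(g;k_1,k_2,k_3)$--trisection of $X$ satisfies $k_i+k_j\geq\ell$ for $i\neq j$, and hence $g\geq\chi(X)-2+3\ell/2$.
\end{corollary}

\begin{proof}
 For any $i\neq j$, the trisection induces a handle decomposition with $k_i$ handles of index $1$ and $k_j$ handles of index $3$ \cite{GK,MSZ}. Add the three inequalities and use $g=\chi(X)-2+k_1+k_2+k_3$.
\end{proof}

The obstruction is unstable: each $X_n$ is stably diffeomorphic to a manifold with only two $1$--handles and two $3$--handles. This gives our last result.

\begin{theorem}\label{thm:Depth}
 For every $\ell$, there are finite $2$--complexes $K$ and $K'$ with the same Euler characteristic and the same fundamental group, of rank $2$, such that $K\vee\ell S^2\not\simeq K'\vee\ell S^2$. The manifolds $X=X(K)$ and $X'=X(K')$ are stably diffeomorphic and have the same Euler characteristic, and $X\#\ell(S^2\times S^2)\not\simeq X'\#\ell(S^2\times S^2)$.
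\end{theorem}

\begin{proof}
 Take $K=K_n$ with $n>4m(2b+2\ell+6)$. By Lemma~\ref{lem:Group}, $\pi$ has a presentation with $2$ generators and $b+n^2$ relators. Add $|\Cc_n|-n\geq0$ trivial relators to it and let $K'$ be the resulting complex, so that $\chi(K')=\chi(K)$. The two doubles have Euler characteristic $2\chi(K)$ and are stably diffeomorphic, see Section~\ref{sec:Doubles}. By construction, $\odd(K'\vee\ell S^2)\leq2$ and $\odd\big(X'\#\ell(S^2\times S^2)\big)\leq4$. By Proposition~\ref{prop:Bound}, the corresponding numbers for $K$ and $X$ are greater than $4$.
\end{proof}

\begin{remark}
 The set $\Cc_n$ has $O(n^2)$ elements, so $\chi(X_n)=O(n^2)$. Hence there is a constant $c>0$ such that, for large $n$, the trisection genus of $X_n$ exceeds the bound \eqref{eq:CT} by at least $c\sqrt{\chi(X_n)}$.
\end{remark}

\end{document}
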